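\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title[Sharp logarithmic Sobolev inequalities for radial measures]{The sharp logarithmic Sobolev inequality on Euclidean balls and for all potentials convex in $|x|^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

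\begin{abstract}
We prove that the logarithmic Sobolev constant of a probability measure proportional to $e^{-U(|x|^2/2)}dx$ on $\R^n$ equals its spectral gap, for every $n\ge1$ and every convex $U:[0,\infty)\to(-\infty,\infty]$. This determines the logarithmic Sobolev constant of the Euclidean ball in every dimension. It also covers spherical shells, the densities $e^{-|x|^p}$ with $p\ge2$, and the $n$-component $|\varphi|^4$ single-site measures at all couplings, including those which are not log-concave. For smooth potentials on a ball of dimension $n\ge2$, we show that the deficit controls $\|u-1\|_2^4$, and that the power four is optimal. The proof uses two-point slices and a positivity condition which resembles a bound in the work of Chen, Lam and Lu on cycles. We show that two derivatives of a minimizer have nonnegative Fourier coefficients on each slice. This fixes the sign of every term in an exact identity for the first harmonic.
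\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be an absolutely continuous probability measure on $\R^n$. We use the notation
\[
\langle f\rangle=\int f\,d\mu,\qquad \E(u)=\langle|\nabla u|^2\rangle,\qquad
\Ent(f)=\langle f\log f\rangle-\langle f\rangle\log\langle f\rangle ,
\]
and all $L^p$ norms refer to $\mu$. The spectral gap $\lambda(\mu)$ and the logarithmic Sobolev constant $\rho(\mu)$ are the largest numbers such that
\[
\lambda(\mu)\Var(u)\le\E(u),\qquad \rho(\mu)\Ent(u^2)\le2\E(u)
\]
for all bounded Lipschitz functions $u$. An expansion around the constants gives $\rho(\mu)\le\lambda(\mu)$. The gap comes from a linear problem and can often be computed, while $\rho(\mu)$ is known in few cases. The question of when
\begin{equation}\label{equality}
\rho(\mu)=\lambda(\mu)
\end{equation}
has been studied by Rothaus \cite{Rot80,Rot81,Rot98} and, for Markov chains, in \cite{CLS08,DS96}. The classical examples are the Gaussian measure and the two-point space \cite{Gro75}, the circle and the interval \cite{Rot80,Wei80}, and the sphere.

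\begin{theorema}[Mueller--Weissler \cite{MW82}]\label{TA}
The logarithmic Sobolev constant and the spectral gap of the unit sphere $\mathbb S^N$ are both equal to $N$.
\end{theorema}

The Gaussian measure and the sphere are extremal for the curvature criterion of Bakry and \'Emery \cite{BE85}. The uniform measure on the unit ball of $\R^n$ is not. It is the image of the uniform measure on $\mathbb S^{n+1}$ under a coordinate projection, so Theorem \ref{TA} and the test function $x_1$ give
\begin{equation}\label{known}
n+1\le\rho\le\lambda<n+2 .
\end{equation}
On convex domains, Dolbeault and Kowalczyk \cite{DK17} bounded $\rho$ from below by a multiple of $\lambda$, with a factor smaller than one when $n\ge2$. For radial measures, the gap is estimated in \cite{Bob03,BJM16}, and logarithmic Sobolev and isoperimetric constants are estimated in \cite{CGW22,Hue11}. For the quartic double well, M.-F.~Chen \cite{Che08} found the leading order of both constants. To our knowledge, \eqref{equality} has remained open for the ball in every dimension $n\ge2$, and for quartic potentials even on the line.

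Recent progress on \eqref{equality} concerns finite cycles. Frank and Ivanisvili \cite{FI26} proved it for all cycles with at least four vertices by means of a cubic majorant of the entropy. Xie and Zhang \cite{XZ26} added a quartic remainder, and its sharp uniform form is the following.

\begin{theorema}[Chen--Lam--Lu \cite{CLL26}]\label{TB}
On the circle and on every cycle with at least four vertices, normalize the energy to have gap one. Then $2\E(u)-\Ent(u^2)\ge\frac13\|u-1\|_2^4$ whenever $u\ge0$ and $\|u\|_2=1$.
\end{theorema}

Two ideas of \cite{CLL26} have formal analogues in this paper. One is to cut the space into two-point slices. The other is the positivity bound $|\widehat u(1)|\le\widehat u(0)$, which controls the first harmonic far from the constants. We prove \eqref{equality} for the measures
\[
d\mu_U=Z^{-1}e^{-U(|x|^2/2)}dx,\qquad U:[0,\infty)\to(-\infty,\infty]\ \text{convex},
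\]
where we always assume that the normalizing constant satisfies $0<Z<\infty$.

\begin{theorem}[Equality of the two constants]\label{Tmain}
For every $n\ge1$ and every convex $U$, we have $\rho(\mu_U)=\lambda(\mu_U)$.
\end{theorem}

The function $U$ need not be monotone, so $\mu_U$ need not be log-concave. The simplest choice of $U$ closes the gap in \eqref{known}.

\begin{theorem}[The Euclidean ball]\label{Tball}
Let $\mu$ be the uniform probability measure on the unit ball $B\subset\R^n$. Let $\gamma_n$ be the first positive zero of the derivative of $r^{1-n/2}J_{n/2}(r)$. Then
\[
\gamma_n^2\,\Ent(u^2)\le2\E(u),\qquad u\in H^1(B),
\]
and $\gamma_n^2$ is the best constant. For $1<p\le q<\infty$, the Neumann heat semigroup $e^{t\Delta}$ is a contraction from $L^p(\mu)$ to $L^q(\mu)$ if and only if $e^{2\gamma_n^2t}\ge\frac{q-1}{p-1}$.
\end{theorem}

Here $\gamma_2^2\approx3.390$ and $\gamma_3^2\approx4.333$.

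\begin{example}
Theorem \ref{Tmain} applies to uniform and Gaussian measures on centered balls and shells, and to the densities proportional to
\[
e^{-|x|^p}\ \ (p\ge2),\qquad e^{-|x|^4+a|x|^2}\ \ (a\in\R),\qquad |x|^ke^{-|x|^2/2}\ \ (k\ge0).
\]
For the last one with $n\ge2$, separation of variables gives the eigenvalues $a_\ell+2j$ with integers $\ell,j\ge0$, where $a_\ell\ge0$ solves $a_\ell(a_\ell+n+k-2)=\ell(\ell+n-2)$. Hence
\[
\rho=a_1=\tfrac12\Big(\sqrt{(n+k-2)^2+4(n-1)}-(n+k-2)\Big).
\]
\end{example}

\begin{remark}
Convexity in $|x|^2$ cannot be replaced by uniform convexity in $x$. For the potential $\frac12|x|^2+\sqrt{1+|x|^2}$, the Hessian is everywhere larger than the identity, so Bochner's formula for a first eigenfunction gives $\lambda>1$. Taking for $u^2d\mu$ a standard Gaussian whose center tends to infinity gives $\rho\le1$.
\end{remark}

We call $\mu_U$ \emph{regular} if, for some $0<R<\infty$, the function $U$ is smooth on $[0,R^2/2]$ and infinite elsewhere. We then write $B=\{|x|<R\}$ and
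\[
\mathcal A=\{u\in H^1(B):u\ge0,\ \|u\|_2=1\}.
\]
Our next result is an analogue of Theorem \ref{TB}. Its constant is obtained by compactness and is not explicit.

\begin{theorem}[Quartic stability]\label{Tstab}
Let $n\ge2$ and let $\mu=\mu_U$ be regular. There is $K=K(\mu)>0$ such that
\begin{equation}\label{stab}
2\E(u)-\lambda(\mu)\Ent(u^2)\ge K\Ent(u^2)^2\ge K\|u-1\|_2^4,\qquad u\in\mathcal A .
\end{equation}
No smaller power of $\|u-1\|_2$ is controlled by the deficit.
\end{theorem}

These theorems rest on a rigidity result. For a regular measure, let
\[
L=\Delta-U'(|x|^2/2)\,x\cdot\nabla,
\]
and let $\Lambda$ be the least Neumann eigenvalue of $-L$ with an eigenfunction of the form $h(|x|)x_1$. It will turn out that $\Lambda=\lambda(\mu)$. For $\tau>0$, we consider positive solutions $u\in C^\infty(\overline B)$ of
\begin{equation}\label{EL}
-Lu=\tau u\log u\ \text{ in }B,\qquad \partial_ru=0\ \text{ on }\partial B .
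\end{equation}
When $n\ge2$, we call $u$ \emph{symmetric} if it depends only on $|x|$ and $x_1/|x|$, and is nondecreasing in $x_1/|x|$. Radial functions are symmetric.

\begin{theorem}[Rigidity at the first eigenvalue]\label{Trigid}
Let $\mu_U$ be regular and let $u$ be a positive solution of \eqref{EL} with $\tau=\Lambda$. If $n\ge2$, assume that $u$ is symmetric. Then $u=1$.
\end{theorem}

Let us explain the proof. The cubic majorant is not available in high dimensions, since $H^1(B)\not\subset L^3(B)$ for $n\ge7$. We work instead with the equation, and we slice the ball into the pairs $\{x,x^*\}$, where $x^*=(-x_1,x_2,\dots,x_n)$. On two points, the positivity bound characterizes the nonnegative functions. Exchanging a function with its Fourier transform, we get its dual form
\begin{equation}\label{dual}
|f(-1)|\le f(1)\quad\Longleftrightarrow\quad \widehat f(0)\ge0\ \text{ and }\ \widehat f(1)\ge0 .
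\end{equation}
We prove that on the half-ball $D=\{x\in B:x_2>0\}$, the derivatives
\begin{equation}\label{vb}
v=x_2\partial_1u-x_1\partial_2u,\qquad b=-\partial_2u
\end{equation}
of a nonradial symmetric solution satisfy \eqref{dual} on every slice. We also prove the identity
\begin{equation}\label{identity}
(\tau-\Lambda)\int_Dhx_2uv\,d\mu=2\int_D\frac{|h'|}{r}x_1v^2\,d\mu+2\int_D(rh)'\,bv\,d\mu .
\end{equation}
The integrands on the right need not be nonnegative, but by \eqref{dual} their averages over each slice are. This forces $\tau>\Lambda$. The main difficulty is the bound for $b$ when $\mu$ is not log-concave. It needs a comparison function built from $h$ and $u$, see Proposition \ref{Pb}.

Several ingredients have classical sources. The passage to \eqref{EL} is due to Rothaus \cite{Rot81}. Differentiating a Neumann problem along translations goes back to Casten and Holland \cite{CH78} and Matano \cite{Mat79}. The functions satisfying \eqref{dual} form the simplest of Ginibre's cones \cite{Gin70}, and \eqref{identity} is an identity of Kazdan--Warner type \cite{KW74}. Convexity in $|x|^2$ is a familiar hypothesis for correlation inequalities \cite{BFS82}.

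Section 2 contains the preliminary facts on $h$, on minimizers and on slices. Section 3 treats nonradial solutions. Section 4 treats radial solutions and the line, and concludes the proof of Theorem \ref{Trigid}. Theorem \ref{Tstab} is proved in Section 5, and Theorems \ref{Tmain} and \ref{Tball} in Section 6.

\section{Preliminaries}

In Sections 2--5, the measure $\mu=\mu_U$ is regular. We set $r=|x|$, $m=n-1$ and
\[
V(r)=U(r^2/2),\quad c(r)=U'(r^2/2),\quad \sigma(r)=U''(r^2/2),\quad \beta(r)=\frac mr-cr .
\]
Then $c$ is nondecreasing, $\sigma\ge0$, $V'=cr$ and $V''=c+\sigma r^2\ge c$. On radial functions, $L=\partial_r^2+\beta\partial_r$.

\subsection{The first harmonic}

By rotation invariance, $\Lambda$ is the minimum of $\E(\psi)/\langle\psi^2\rangle$ over the functions $\psi=g(r)x_1/r$ in $H^1(B)$. For such functions,
\[
n\E(\psi)=\langle g'^2+mg^2/r^2\rangle,\qquad n\langle\psi^2\rangle=\langle g^2\rangle .
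\]
They have mean zero, and $g=r$ is admissible. Therefore
\begin{equation}\label{Lbounds}
\lambda(\mu)\le\Lambda,\qquad \frac m{R^2}\le\Lambda\le\frac n{\langle r^2\rangle}.
\end{equation}
We fix a minimizer with $g\ge0$. It is smooth on $\overline B$, so $g=rh$ with $h$ smooth and even. The strong maximum principle and Hopf's lemma on $B\cap\{x_1>0\}$ give $h>0$ on $[0,R]$. Moreover,
\begin{equation}\label{geq}
g''+\beta g'=\Big(\frac m{r^2}-\Lambda\Big)g,\qquad g'(R)=0 .
\end{equation}
We will also use the function $H=g'+mg/r$, which is smooth on $[0,R]$.

\begin{lemma}\label{Lg}
We have $g'>0$ on $[0,R)$, and $h'<0$ and $H'<0$ on $(0,R]$. If $n\ge2$, then $H>0$ on $[0,R]$. Finally,
\begin{equation}\label{Heq}
-H''-\beta H'+(V''-\Lambda)H=m\sigma rg\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The function $g$.} By \eqref{geq}, the derivative of $r^me^{-V}g'$ has the sign of $m/r^2-\Lambda$. So $r^me^{-V}g'$ increases strictly on an initial interval, possibly empty, and decreases strictly afterwards. It is nonnegative at $0$ and zero at $R$, hence positive in between. Also $g'(0)=h(0)>0$. The positivity of $H$ follows.

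\emph{The function $h$.} Equation \eqref{geq} is equivalent to
\[
\Phi'=r^{n+1}e^{-V}(c-\Lambda)h,\qquad \Phi=r^{n+1}e^{-V}h' .
\]
We have $\Phi(0)=0$, and $\Phi(R)<0$ because $Rh'(R)=-h(R)$. Since $c$ is nondecreasing, this implies $c(0)<\Lambda$. So $\Phi$ first decreases strictly and is nondecreasing afterwards. Hence $\Phi<0$ on $(0,R]$.

\emph{The function $H$.} Equation \eqref{geq} also reads $H'=crg'-\Lambda g$. We differentiate and use $g''=H'-mg'/r+mg/r^2$. This gives
\begin{equation}\label{Heq2}
H''+\beta H'=(c-\Lambda)H+\sigma r^2g',
\end{equation}
which is \eqref{Heq}. Let $0<r\le R$. If $c(r)\le\Lambda$, then
\[
H'(r)\le\Lambda(rg'-g)=\Lambda r^2h'<0 .
\]
If $c(r)>\Lambda$, then \eqref{Heq2} shows that $s^me^{-V(s)}H'(s)$ is nondecreasing on $[r,R]$. Since $H'(R)=-\Lambda g(R)<0$, we again get $H'(r)<0$.
\end{proof}

\subsection{Minimizers}

For $0\le K\le1$, we set
\[
\mathcal G_K(u)=2\E(u)-\Lambda\Ent(u^2)-K\Ent(u^2)^2 .
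\]

\begin{lemma}\label{Lmin}
The functional $\mathcal G_K$ has a minimizer $u_K$ on $\mathcal A$, which can be chosen symmetric if $n\ge2$. Every minimizer $u_K$ is smooth and positive on $\overline B$, and $e^{\kappa/\tau}u_K$ solves \eqref{EL}, where
\[
\tau=\Lambda+2K\Ent(u_K^2),\qquad \kappa=\E(u_K)-\frac\tau2\Ent(u_K^2).
\]
The minimizers are bounded in $C^{2,1/2}(\overline B)$, uniformly in $K$.
\end{lemma}

\begin{proof}
\emph{Existence.} Fix $q>2$ such that $H^1(B)$ embeds compactly in $L^q(B)$. By Jensen's inequality,
\[
0\le\Ent(u^2)\le\frac q{q-2}\log\|u\|_q^2\le C+C\log(1+\E(u)),\qquad u\in\mathcal A .
\]
So the sublevel sets of $\mathcal G_K$ are bounded in $H^1$, uniformly in $K$. The entropy is continuous on $L^q$, and the direct method gives a minimizer.

\emph{Symmetry.} Let $n\ge2$. The spherical cap symmetrization of $u$ about the positive $x_1$-axis is symmetric. It is an $L^2$-limit of iterated polarizations of $u$ with respect to hyperplanes through the origin \cite{SW03,VS06}. As $\mu$ is radial, such polarizations preserve $\E$ and the distribution of $u$ under $\mu$. By lower semicontinuity, the symmetrization of a minimizer is a minimizer.

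\emph{The equation.} Since $\mathcal G_K(|u|)=\mathcal G_K(u)$, a minimizer on $\mathcal A$ is also a minimizer without the sign constraint. So it is a weak Neumann solution of $-Lu=F(u)$, where $F(s)=\tau s\log s+\kappa s$. The value of $\kappa$ follows by testing with $u$. The numbers $\tau,\kappa$ are bounded, $F$ is locally H\"older continuous of order $\frac12$, and $|F(s)|\le C_\delta(1+s^{1+\delta})$ for every $\delta>0$. The $W^{2,p}$ and Schauder estimates then give the uniform bound.

\emph{Positivity.} Let $P_t$ be the Neumann semigroup of $L$. Its kernel is positive on $\overline B\times\overline B$ for $t>0$. Since $F$ is convex, $\partial_tP_tu=-P_tF(u)\le-F(P_tu)$. So $e^{\tau t}(\log P_tu(x)+\kappa/\tau)$ is nonincreasing in $t>0$. Letting $t\to0$, we get $u(x)>0$. Smoothness follows by elliptic regularity. Multiplying $u$ by $e^{\kappa/\tau}$ removes the term $\kappa u$.
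\end{proof}

\subsection{Two-point slices}

Let $n\ge2$, and recall that $D=\{x\in B:x_2>0\}$. For a function $f$ on a subset of $\overline D$ which is invariant under $x\mapsto x^*$, we set
\[
f_0(x)=\frac{f(x)+f(x^*)}2,\qquad f_1(x)=\frac{f(x)-f(x^*)}2 .
\]
For $x_1>0$, these are the two Fourier coefficients of $f$ on the slice $\{x,x^*\}$. We write $f\in\cP$ if $f_0\ge0$ and $f_1\ge0$ on $\{x_1\ge0\}$. The cone $\cP$ contains $x_1$, all nonnegative functions which are even in $x_1$, and all nonnegative symmetric functions. It is closed under products, because
\[
(f\zeta)_0=f_0\zeta_0+f_1\zeta_1,\qquad (f\zeta)_1=f_0\zeta_1+f_1\zeta_0 .
\]
The integral of $f\in\cP$ against a reflection invariant measure equals that of $f_0$, so it is nonnegative.

\begin{lemma}\label{Lcone}
Let $A\in C(\overline D)$ satisfy $A_1\ge0$ on $\{x_1\ge0\}$.
\begin{enumerate}
\item[(i)] Impose the Dirichlet condition on the flat part of $\partial D$, and the Dirichlet or the Neumann condition on its spherical part. Then the positive principal eigenfunction of $-L-A$ belongs to $\cP$.
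\item[(ii)] Assume that the principal Dirichlet eigenvalue of $-L-A$ on $D$ is positive. If $f\in C^2(\overline D)$, $(-L-A)f\in\cP$ and $f|_{\partial D}\in\cP$, then $f\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in H^1(D)$, let $f^\sharp=|f_0|+\operatorname{sgn}(x_1)|f_1|\in\cP$. Since $f_1$ has zero trace on $\{x_1=0\}$, we have $f^\sharp\in H^1(D)$. The functions $f$ and $f^\sharp$ have the same $L^2$ norm. The quadratic form of $-L-A$ is
\[
Q(f)=\sum_{j=0}^1\int_D\big(|\nabla f_j|^2-A_0f_j^2\big)d\mu-2\int_DA_1f_0f_1\,d\mu ,
\]
and therefore $Q(f^\sharp)\le Q(f)$.

In (i), let $f$ be the principal eigenfunction. Then $f^\sharp$ also minimizes the Rayleigh quotient. The principal eigenvalue is simple and $f_0>0$, so $f=f^\sharp$.

In (ii), let $\varphi=(-L-A)f$. Then $f$ is the unique minimizer of $Q(\zeta)-2\int_D\varphi\zeta\,d\mu$ over $\zeta\in f+H^1_0(D)$. The hypotheses give $f^\sharp=f$ on $\partial D$ and $\int_D\varphi f^\sharp d\mu\ge\int_D\varphi f\,d\mu$. So again $f=f^\sharp$.
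\end{proof}

\section{Positivity on slices and nonradial solutions}

Throughout this section, $n\ge2$ and $u$ is a positive, symmetric, nonradial solution of \eqref{EL} with
\begin{equation}\label{taurange}
0<\tau\le\Lambda+m/R^2 .
\end{equation}
We define $v$ and $b$ by \eqref{vb}, and we set $W=\tau(1+\log u)$. By symmetry, $W_1\ge0$ on $\{x_1\ge0\}$. Moreover $W_1\not\equiv0$, since a symmetric function which is even in $x_1$ is radial. Both $v$ and $b$ vanish on $\{x_2=0\}$.

\subsection{The rotational derivative}

\begin{lemma}\label{Lv}
We have $v>0$ in $D$ and $v\in\cP$. Moreover, $v_1>0$ at all points of $\overline B$ with $x_1>0$ and $x_2>0$.
\end{lemma}

\begin{proof}
Rotations commute with $L$ and $\partial_r$, so
\begin{equation}\label{veq}
(-L-W)v=0\ \text{ in }B,\qquad \partial_rv=0\ \text{ on }\partial B .
\end{equation}
If $u=\widetilde u(r,t)$ with $t=x_1/r$, then $v=(x_2/r)\partial_t\widetilde u$. So $v\ge0$ in $D$ and $v\not\equiv0$. Hence $v$ is the positive principal eigenfunction for the mixed boundary conditions, and Lemma \ref{Lcone}(i) gives $v\in\cP$. The odd part of \eqref{veq} is
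\begin{equation}\label{v1eq}
(-L-W_0)v_1=W_1v_0 .
\end{equation}
On $D\cap\{x_1>0\}$, we have $v_1\ge0$, and the right-hand side is nonnegative and not identically zero. The strong maximum principle gives $v_1>0$ there. Hopf's lemma and the Neumann condition extend this to the spherical boundary.
\end{proof}

\subsection{Exact formulas}

By symmetry, $x_2\partial_ju=x_j\partial_2u$ for $j\ge2$. Hence
\begin{equation}\label{algebra}
x_2\,(x\cdot\nabla u)=x_1v-r^2b .
\end{equation}
Differentiating \eqref{EL} in $x_2$, we get $(-L-W+c)\partial_2u+\sigma x_2(x\cdot\nabla u)=0$. We insert \eqref{algebra} into this equation and into the Neumann condition, and we obtain
\begin{equation}\label{beq}
(-L-W+V'')b=\sigma x_1v\ \text{ in }B,\qquad b=\frac{x_1v}{R^2}\ \text{ on }\partial B .
\end{equation}

Next, let $G$ be smooth on $(0,R]$ and let $\psi=G(r)x_2/r$. By \eqref{EL} and \eqref{algebra},
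\begin{gather*}
(-L-W)(\psi u)=-u(L\psi+\tau\psi)-2\nabla\psi\cdot\nabla u,\\
\nabla\psi\cdot\nabla u=-\frac Grb+\frac{rG'-G}{r^3}(x_1v-r^2b).
\end{gather*}
Therefore, for $x\ne0$,
\begin{equation}\label{product}
\begin{split}
(-L-W)\Big(\frac{Gx_2u}r\Big)={}&\Big(-G''-\beta G'+\frac m{r^2}G-\tau G\Big)\frac{x_2u}r\\
&+2\,\frac{G-rG'}{r^3}\,x_1v+2G'b .
\end{split}
\end{equation}
We will apply this formula twice, with $G=H$ and with $G=g$.

\subsection{The transversal derivative}

\begin{proposition}\label{Pb}
We have $b\in\cP$.
\end{proposition}

\begin{proof}
For $M\ge0$, let $\nu(M)$ be the principal Dirichlet eigenvalue on $D$ of
\[
\T_M=-L-W+V''-2MH' .
\]
Lemma \ref{Lcone} applies to these operators, since $V''$ and $H'$ are radial. By \eqref{beq} and Lemma \ref{Lv}, both $\T_0b$ and $b|_{\partial D}$ belong to $\cP$. So it suffices to prove that $\nu(0)>0$.

\emph{Step 1: a family of supersolutions.} Let $z=Hx_2u/r\in\cP$. By \eqref{product} and \eqref{Heq},
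\[
\T_0z-2H'b=\Big[\Big(\Lambda+\frac m{r^2}-\tau\Big)H+m\sigma rg\Big]\frac{x_2u}r+2\,\frac{H-rH'}{r^3}\,x_1v .
\]
This function belongs to $\cP$, by \eqref{taurange} and Lemmas \ref{Lg} and \ref{Lv}. Since $H'\le0$, we conclude that, for every $M\ge0$,
\begin{equation}\label{super}
\T_M(b+Mz)=\sigma x_1v+M(\T_0z-2H'b)-2M^2H'z\in\cP .
\end{equation}

\emph{Step 2: $\nu$ has no zero.} Suppose that $\nu(M)=0$, and let $\chi>0$ be the principal eigenfunction. By Lemma \ref{Lcone}(i), $\chi\in\cP$. Its odd extension in $x_2$ is a Dirichlet eigenfunction on $B$ for a Lipschitz potential, so it belongs to $C^2(\overline B)$. On the half-sphere $S=\partial B\cap\{x_2>0\}$, the function $\eta=-\partial_r\chi$ belongs to $\cP$. It is positive by Hopf's lemma.

Let $f=b+Mz$. We apply Green's formula on $D_\varepsilon=D\cap\{r>\varepsilon\}$. Both $f$ and $\chi$ vanish on the flat boundary. Near the origin, $f$ and $\nabla\chi$ are bounded, $|\nabla f|\le C/r$ and $|\chi|\le Cr$. Hence
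\[
\int_{D_\varepsilon}\chi\,\T_Mf\,d\mu=-\frac{e^{-V(R)}}Z\int_Sf\eta\,dS+O(\varepsilon^{n-1}).
\]
The left-hand side is nonnegative by \eqref{super}. On $S$, we have $f=x_1v/R^2+Mz\in\cP$. So Lemma \ref{Lv} gives
\[
\int_Sf\eta\,dS\ge\int_Sf_0\eta_0\,dS\ge\frac1{R^2}\int_Sx_1v_1\eta_0\,dS>0 .
\]
This is a contradiction for small $\varepsilon$.

\emph{Step 3: large $M$.} The function $\nu$ is continuous and nondecreasing. Suppose that it is bounded. Then the normalized eigenfunctions $\chi_M$ are bounded in $H^1(D)$, and $\int_D|H'|\chi_M^2\,d\mu=O(1/M)$. A subsequence converges in $L^2$ to a function of norm one. This function vanishes almost everywhere, since $H'<0$ on $(0,R]$, which is absurd. So $\nu(M)>0$ for large $M$, and Step 2 gives $\nu(0)>0$.
\end{proof}

\subsection{The identity for the first harmonic}

\begin{proposition}\label{Pmain}
The identity \eqref{identity} holds, and
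\begin{equation}\label{mainineq}
(\tau-\Lambda)\int_Dhx_2uv\,d\mu\ge4\int_D\frac{|h'|}r\,x_1v_0v_1\,d\mu>0 .
\end{equation}
In particular, $\tau>\Lambda$.
\end{proposition}

\begin{proof}
We take $G=g=rh$ in \eqref{product}. By \eqref{geq} and $h'\le0$,
\[
(-L-W)(hx_2u)=(\Lambda-\tau)hx_2u+2\frac{|h'|}rx_1v+2g'b .
\]
The function $hx_2u$ is smooth and vanishes on $\{x_2=0\}$. It satisfies the Neumann condition, because $g'(R)=0$. By \eqref{veq}, the left-hand side is therefore orthogonal to $v$ on $D$. This is \eqref{identity}. The last integral in \eqref{identity} is nonnegative, since $g'$, $b$ and $v$ belong to $\cP$. The even part of $x_1v^2$ is $2x_1v_0v_1$. So \eqref{mainineq} follows from Lemmas \ref{Lg} and \ref{Lv}.
\end{proof}

\section{Radial solutions and the line -- Proof of Theorem \ref{Trigid}}

Let $u$ be a positive solution of \eqref{EL} with $\tau=\Lambda$. Then $\phi=\log u$ satisfies the Neumann condition and
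\begin{equation}\label{phieq}
L\phi+|\nabla\phi|^2+\Lambda\phi=0 .
\end{equation}

\subsection{Radial solutions}

\begin{proposition}\label{Pradial}
If $n\ge2$ and $u$ is radial, then $u$ is constant.
\end{proposition}

\begin{proof}
Let $p=\phi'(r)$ and $q=-p/r$. Both are smooth on $[0,R]$, and $p(0)=p(R)=0$. Differentiating \eqref{phieq}, we get $\M p=0$, where
\[
\M k=-k''-(\beta+2p)k'+\Big(\frac m{r^2}+V''-\Lambda\Big)k .
\]
Let $k>0$. At a critical point of $w=\pm p/k$ in $(0,R)$, this equation reads $kw''=w\,\M k$. Thus
\begin{equation}\label{maxp}
\M k\le0\ \text{ at every positive local maximum of $p/k$ or $-p/k$ in $(0,R)$.}
\end{equation}
By \eqref{Heq}, \eqref{geq} and a direct computation,
\begin{gather*}
\M H=\frac m{r^2}H+m\sigma rg-2pH',\qquad \M g=V''g-2pg',\\
\M r=r(c+V''+2q-\Lambda).
\end{gather*}

\emph{Step 1: monotonicity.} The function $p/H$ vanishes at $0$ and $R$, and $\M H>0$ wherever $p>0$. By \eqref{maxp}, $p\le0$. Suppose now that $u$ is not constant. Then $q$ has a positive maximum $q_*$, attained at some $r_*\in[0,R)$.

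\emph{Step 2: a lower bound for $\phi$.} In terms of $q$, equation \eqref{phieq} is
\[
\Lambda\phi=nq+rq'-r^2q(c+q).
\]
If $r_*>0$, then $q'(r_*)=0$. In this case, \eqref{maxp} with $k=r$ and the inequality $V''\ge c$ give $c(r_*)+q_*\le\Lambda/2$. So $\phi(r_*)\ge\frac{q_*}2(2n/\Lambda-r_*^2)$, and this also holds if $r_*=0$. Since $-q_*r\le\phi'\le0$, we obtain
\begin{equation}\label{philower}
\phi(r)\ge\frac{q_*}2\Big(\frac{2n}\Lambda-\max\{r,r_*\}^2\Big),\qquad 0\le r\le R .
\end{equation}

\emph{Step 3: the position of $r_*$.} We claim that
\begin{equation}\label{moment}
\langle\max\{r,r_*\}^2\rangle\le2\langle r^2\rangle .
\end{equation}
We may assume that $r_*>0$. The function $-p/g=q/h$ is positive at $r_*$, has a positive derivative there, and vanishes at $R$. So it has a positive local maximum at some $r_1\in(r_*,R)$. By \eqref{maxp} and $pg'\le0$, we get $V''(r_1)\le0$. Hence $c\le0$ on $[0,r_*]$, and $e^{-V}$ is nondecreasing on this interval. It follows that
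\[
\int_{|x|<r_*}(r_*^2-2r^2)e^{-V}dx\le e^{-V(r_*/\sqrt2)}\int_{|x|<r_*}(r_*^2-2r^2)\,dx\le0 ,
\]
where the last step uses $\frac n{n+2}\ge\frac12$. This implies \eqref{moment}.

\emph{Step 4: conclusion.} By \eqref{philower}, \eqref{moment} and \eqref{Lbounds}, we have $\langle\phi\rangle\ge0$. But integrating \eqref{phieq} gives $\Lambda\langle\phi\rangle=-\E(\phi)<0$, a contradiction.
\end{proof}

\subsection{The line}

\begin{proposition}\label{Pline}
If $n=1$, then $u$ is constant.
\end{proposition}

\begin{proof}
We extend $g$ to an odd function and $V$ to an even function on $[-R,R]$. By Lemma \ref{Lg}, $H=g'$ is positive on $(-R,R)$, has simple zeros at $\pm R$, and satisfies $xH'(x)<0$ for $x\ne0$. Let $p=\phi'$, and suppose that $p\not\equiv0$. Since $p(\pm R)=0$, the quotient $w=p/H$ is smooth on $[-R,R]$.

\emph{Step 1: $w$ is nonincreasing.} By \eqref{phieq} and \eqref{Heq},
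\[
p''+(2p-V')p'=(V''-\Lambda)p,\qquad H''-V'H'=(V''-\Lambda)H .
\]
As $H^2w'=p'H-pH'$, we get
\[
\big(e^{-V}u^2H^2w'\big)'=-2e^{-V}u^2p^2H' .
\]
The function in parentheses vanishes at $\pm R$. It is nonincreasing on $[-R,0]$, nondecreasing on $[0,R]$, and not constant. So $w'\le0$ and $w'(0)<0$.

\emph{Step 2: $w$ has no zero.} Let $N=\phi-gw$. At $\pm R$, we have $-\Lambda\phi=p'=H'w=-\Lambda gw$, so $N(\pm R)=0$. Since $N'=-gw'$, Step 1 gives $N\le0$. If $w(x_0)=0$, then $\phi$ is maximal at $x_0$ by Step 1, and $\max\phi=N(x_0)\le0$. But \eqref{EL} gives $\langle u\phi\rangle=0$, so that $\phi\equiv0$, which we have excluded.

\emph{Step 3: conclusion.} By Steps 1 and 2, $w(x)^2-w(-x)^2$ has a fixed strict sign for $x>0$. Hence $\langle gp^2\rangle=\langle gH^2w^2\rangle\ne0$. On the other hand, \eqref{phieq} gives $\langle gp^2\rangle=-\langle g(L+\Lambda)\phi\rangle=0$, a contradiction.
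\end{proof}

\begin{proof}[Proof of Theorem \ref{Trigid}]
If $n\ge2$, then $u$ is radial by Proposition \ref{Pmain}, and constant by Proposition \ref{Pradial}. If $n=1$, it is constant by Proposition \ref{Pline}. The only positive constant solution of \eqref{EL} is $1$.
\end{proof}

\subsection{The sharp inequality for regular measures}

\begin{proposition}\label{Pregular}
If $\mu$ is regular, then $\rho(\mu)=\lambda(\mu)=\Lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lmin} and Theorem \ref{Trigid}, the function $1$ minimizes $\mathcal G_0$ on $\mathcal A$. So $\mathcal G_0\ge0$, that is, $\Lambda\le\rho(\mu)$. We also have $\rho(\mu)\le\lambda(\mu)\le\Lambda$.
\end{proof}

\section{Quartic stability -- Proof of Theorem \ref{Tstab}}

We first identify the eigenspace of the gap.

\begin{lemma}\label{Leigen}
For $n\ge2$, the Neumann eigenspace of $\Lambda$ is spanned by $hx_1,\dots,hx_n$.
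\end{lemma}

\begin{proof}
We decompose an eigenfunction into spherical harmonics. In degree $\ell\ge2$, the Rayleigh quotient exceeds $\Lambda$, because $\ell(\ell+n-2)>m$. In degree one, \eqref{geq} determines the radial profile up to a factor. In degree zero, the derivative $p$ of the profile satisfies
\[
-p''-\beta p'+(m/r^2+V''-\Lambda)p=0,\qquad p(0)=p(R)=0 .
\]
By \eqref{Heq}, $H$ is a strict supersolution of this equation. As in \eqref{maxp}, neither $p/H$ nor $-p/H$ has a positive maximum. So $p=0$, and the profile vanishes since $\Lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tstab}]
Suppose that the first inequality in \eqref{stab} fails for every $K>0$. By Proposition \ref{Pregular}, the symmetric minimizers $u_K$ then satisfy $\mathcal G_K(u_K)<0$. In particular, they are not constant. We let $K\to0$ along a sequence, and we pass to subsequences when needed.

\emph{Step 1: the first harmonic.} By Lemma \ref{Lmin}, $u_K$ converges in $C^2(\overline B)$ to a symmetric minimizer of $\mathcal G_0$. This minimizer is $1$, by Lemma \ref{Lmin} and Theorem \ref{Trigid}. So $\kappa\to0$ and $\tau\to\Lambda$. The solutions $u=e^{\kappa/\tau}u_K$ of \eqref{EL} therefore satisfy $0<\varepsilon:=\|u-1\|_\infty\to0$.

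The function $y=(u-1)/\varepsilon$ has supremum norm one and solves $-Ly=\tau y+O(\varepsilon)$ with the Neumann condition. By the $W^{2,p}$ estimates, it converges in $C^1(\overline B)$ to a symmetric eigenfunction for $\Lambda$. By Lemma \ref{Leigen}, the limit is $ahx_1$ with $a>0$. Thus $u$ is nonradial and \eqref{taurange} holds for small $K$. In the notation of Section 3,
\begin{equation}\label{limits}
\frac v\varepsilon\to ahx_2,\qquad \frac{W_1}\varepsilon\to\Lambda ahx_1\qquad\text{uniformly on }\overline B .
\end{equation}
Moreover, $\tau-\Lambda=2K\Ent(u_K^2)=O(K\varepsilon^2)$. So the left-hand side of \eqref{mainineq} is $O(K\varepsilon^3)$.

\emph{Step 2: the second harmonic.} Fix a nonzero smooth function $\zeta\ge0$ with compact support $E\subset D\cap\{x_1>0\}$. We test \eqref{v1eq} with $\zeta$. By $v_1\ge0$ and \eqref{limits},
\[
C\int_Ev_1\,d\mu\ge\int_Dv_1(-L-W_0)\zeta\,d\mu=\int_DW_1v_0\zeta\,d\mu\ge\frac{\varepsilon^2}C ,
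\]
where $C$ does not depend on $K$. The integrand on the right-hand side of \eqref{mainineq} is nonnegative. On $E$, it is at least a fixed positive multiple of $\varepsilon v_1$. So \eqref{mainineq} gives $\varepsilon^3\le C'K\varepsilon^3$, which is false for small $K$.

\emph{Step 3: the distance and its power.} For $u\in\mathcal A$, Jensen's inequality for the measure $u^2d\mu$ gives
\[
\Ent(u^2)\ge-2\log\langle u\rangle\ge2(1-\langle u\rangle)=\|u-1\|_2^2 .
\]
This is the second inequality in \eqref{stab}. Finally, let $\psi=hx_1/\|hx_1\|_2$, and consider $(1+t\psi)/\sqrt{1+t^2}\in\mathcal A$ for small $t$. Its distance to $1$ is asymptotic to $|t|$. Its deficit is a smooth even function of $t$ which vanishes at $0$, and the coefficient of $t^2$ is $2\E(\psi)-2\Lambda=0$. So the deficit is $O(t^4)$.
\end{proof}

\section{Proofs of Theorems \ref{Tmain} and \ref{Tball}}

It remains to remove the regularity assumption. We choose the approximating measures so that their gaps are at least $\lambda(\mu)$.

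\begin{proof}[Proof of Theorem \ref{Tmain}]
\emph{Step 1: the approximation.} Let $\mu=\mu_U$, and let $(s_0,s_1)$ be the interior of $\{U<\infty\}$. We write $U'$ for the right derivative on this interval, and we set $U'=-\infty$ on $(-\infty,s_0]$. Fix $s_*\in(s_0,s_1)$ and a smooth probability density $\eta$ with compact support in $(0,1)$. Choose $s_*<t_k\uparrow s_1$ and $0<\varepsilon_k<\min\{1/k,s_1-t_k\}$. For $0\le s\le t_k$, we set
\[
U_k'(s)=\int_0^1\max\{U'(s+\varepsilon_kt),-k\}\,\eta(t)\,dt,\qquad U_k(s_*)=U(s_*),
\]
and we set $U_k=\infty$ on $(t_k,\infty)$. Then $U_k$ is convex, and $\mu_k=\mu_{U_k}$ is regular with radius $R_k=\sqrt{2t_k}$. We have $U_k'\ge U'$, and $U_k\to U$ pointwise except possibly at $s_0$ and $s_1$. Moreover, $U_k\ge U$ on $[s_*,\infty)$, and the $U_k$ are uniformly bounded from below on $[0,s_*]$. By dominated convergence, $\mu_k\to\mu$ in total variation. Passing to the limit for each bounded Lipschitz function, we deduce from Proposition \ref{Pregular} that
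\begin{equation}\label{limitrho}
\rho(\mu)\ge\liminf_{k\to\infty}\Lambda_k,\qquad \Lambda_k=\lambda(\mu_k).
\end{equation}

\emph{Step 2: comparison of the gaps.} Let $V_k$ and $g_k$ be the functions of Section 2 for $\mu_k$, and let $V(r)=U(r^2/2)$. The function $\psi=g_k(\min\{r,R_k\})x_1/r$ is bounded, Lipschitz and odd. By \eqref{geq}, the quantity $\int(|\nabla\psi|^2-\Lambda_k\psi^2)\,d\mu$ is a positive multiple of
\[
\int_0^{R_k}e^{V_k-V}\,\Psi'\,dr+g_k(R_k)^2\int_{R_k}^\infty\Big(\frac m{r^2}-\Lambda_k\Big)r^me^{-V}dr,
\]
where $\Psi=r^me^{-V_k}g_kg_k'$. The function $\Psi$ is nonnegative and vanishes at $0$ and $R_k$. Since $U_k'\ge U'$, the function $e^{V_k-V}$ is nondecreasing and bounded on $(0,R_k]$. An integration by parts shows that the first integral is nonpositive. The second one is nonpositive by \eqref{Lbounds}. Hence $\lambda(\mu)\le\Lambda_k$ for every $k$, and \eqref{limitrho} gives $\rho(\mu)\ge\lambda(\mu)$. The reverse inequality always holds.
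\end{proof}

\begin{proof}[Proof of Theorem \ref{Tball}]
We take $R=1$ and $U=0$ on $[0,\frac12]$. By \eqref{geq}, $g$ is a multiple of $r^{1-n/2}J_{n/2}(\sqrt\Lambda\,r)$. Since $g'>0$ on $[0,1)$ and $g'(1)=0$, we have $\Lambda=\gamma_n^2$. The sharp inequality follows from Proposition \ref{Pregular} and density. The statement about the semigroup follows from Gross's theorem \cite{Gro75}. Its condition is necessary, as one sees by expanding both norms to second order along $1+\varepsilon hx_1$.
\end{proof}

\end{document}
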